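\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Notations and conventions}
\newtheorem*{structure}{Structure of the paper}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ser}{\mathbb{S}}
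\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The number of smooth Fano weighted complete intersections]{The number of smooth well-formed \\ Fano weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the number of series and the number of semi-series of smooth well-formed Fano weighted complete intersections of variance \(r\) both grow as \(\exp((C + o(1)) \sqrt{r})\), with the same constant \(3.30 < C < 3.58\). This constant also governs the number of families of given dimension.

  We also prove Ovcharenko's conjecture that the quadratic irregularity does not exceed the variance, and list all cases of equality.
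\end{abstract}

\maketitle

\section{Introduction}

In each dimension smooth Fano varieties fall into finitely many deformation classes (see~\cite{KMM92}), but little is known about how many. For weighted complete intersections the question is largely arithmetical. Przyjalkowski and Shramov bounded the weights and degrees in terms of the dimension and listed the families of dimension 4 and 5 (see~\cite{PS20a}). Qureshi has recently continued the list up to dimension 10 (see~\cite{Qur26}). The goal of this paper is to find the rate at which such lists grow.

We work within the classification proposed by Ovcharenko in~\cite{Ovc23}. Let \(\cF^{\rho}_{\mu}\) be the family of weighted complete intersections of multidegree \(\mu = (d_1, \ldots, d_c)\) in \(\PP(\rho)\), where \(\rho = (a_0, \ldots, a_N)\). Its members are called \emph{intersections with a linear cone} if some weight equals some degree. Let \(\Theta\) be the set of families containing a smooth well-formed Fano member \(X\) which is not an intersection with a linear cone. If \(X\) has dimension at least 2 and Fano index \(i_X\), its \emph{coindex}, \emph{variance}, and \emph{quadratic irregularity} are
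\[
  \coind(X) = \dim(X) + 1 - i_X, \quad \var(X) = \coind(X) - c, \quad s_2(X) = \vert \{j \mid d_j > 2\} \vert.
\]
In smaller dimensions one puts \(\var(X) = 0\). The variance is non-negative by~\cite{PS20b}.

\begin{definition}[{see~\cite[Section~1]{Ovc23}}]\label{definition:series}
  We call a family \(\cF = \cF^{\rho}_{\mu} \in \Theta\) \emph{generating} if \(\sum a_i - \sum d_j = 1\), and all \(d_j\) exceed 2. A smooth well-formed member \(X \in \cF\) is \emph{strictly amenable} if \(\vert \mathcal{O}_X(1) \vert\) has no base points, and no weight equals 2. Let \(\cF^{(l)}_{(m)}\) be the family obtained by adding \(l + 2m\) weights equal to 1 and \(m\) degrees equal to 2. A generating family \(\cF\) gives rise to
  \begin{itemize}
  \item the \emph{series} \(\{\cF^{(l)}_{(m)} \mid l, m \ge 0\}\), if \(\cF\) has a strictly amenable member;
  \item the \emph{semi-series} \(\{\cF^{(l)}_{(0)} \mid l \ge 0\}\), otherwise.
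  \end{itemize}
\end{definition}

By~\cite[Propositions~1.12 and~1.14]{Ovc23} the set \(\Theta\) is the disjoint union of the series and semi-series. Each of them contains exactly one generating family, and has constant variance.

\begin{notation}
  Let \(\Ser_r = \Ser^{\alpha}_r \sqcup \Ser^{\beta}_r \sqcup \Ser^{\gamma}_r\) be the set of series and semi-series of variance \(r\). Here \(\Ser^{\alpha}_r\) consists of the series with all weights equal to 1, \(\Ser^{\beta}_r\) consists of the other series, and \(\Ser^{\gamma}_r\) consists of the semi-series.
\end{notation}

Our starting point is the following result.

\begin{theorem}[{\cite[Theorems~1.17 and~1.21]{Ovc23}}]\label{theorem:ovcharenko}
  One has \(s_2(X) \le 3 \var(X) - 2\) whenever \(\var(X) > 0\). The number \(\vert \Ser^{\alpha}_r \vert\) is the number of partitions of \(r\), and, with \(F_w(m) = \binom{m + w - 1}{m}\),
  \[
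    \vert \Ser^{\beta}_r \vert \le \sum_{c = 1}^{3r - 2} F_r(c - 1) F_r(c), \quad
    \vert \Ser^{\gamma}_r \vert \le \sum_{c = 1}^{3r - 2} F_{r + 2c}(r + c) F_c((r - 1)(r + 2c)).
  \]
\end{theorem}

The first sum is exponential in \(r\), and the second one is \(\exp((3 + o(1)) r \log r)\). The main result of this paper replaces them with the true growth rates.

\begin{theorem}[Corollary~\ref{corollary:main}, Lemmas~\ref{lemma:C-lower} and~\ref{lemma:C-upper}]\label{theorem:main}
  There exists a constant \(C\) for which the following assertions hold.
  \begin{enumerate}
  \item As \(r \to \infty\), we have
    \[
      \log \vert \Ser^{\beta}_r \vert \sim \log \vert \Ser^{\gamma}_r \vert \sim \log \vert \Ser_r \vert \sim C \sqrt{r}.
    \]
  \item The set \(\Theta_n \subset \Theta\) of families of dimension \(n\) satisfies \(\log \vert \Theta_n \vert \sim C \sqrt{n}\).
  \item We have
    \[
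      3.301\ldots = \pi \sqrt{\frac{2087}{1890}} \le C < \frac{\sqrt{105 \zeta(3)}}{\pi} = 3.576\ldots
    \]
  \end{enumerate}
\end{theorem}

\begin{remark}
  For comparison, \(\log \vert \Ser^{\alpha}_r \vert \sim \pi \sqrt{2r/3}\), and \(\pi \sqrt{2/3} = 2.565\ldots\) The constant \(C\) is the limit of an explicit non-decreasing sequence with an effective rate of convergence (see Definition~\ref{definition:C} and Remark~\ref{remark:effective}). We have not found a closed form for it.
\end{remark}

The sharp form of the first estimate in Theorem~\ref{theorem:ovcharenko} was stated as~\cite[Conjecture~1.18]{Ovc23}, and was checked there for \(\var(X) < 5\). We prove it in general.

\begin{theorem}[Proposition~\ref{proposition:s2}, Lemma~\ref{lemma:extremal-exist}]\label{theorem:s2}
  Let \(X \subset \PP(\rho)\) be a smooth well-formed Fano weighted complete intersection of multidegree \(\mu\) and dimension at least 2 which is not an intersection with a linear cone. Then \(s_2(X) \le \var(X)\), with equality precisely in the following cases:
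  \begin{enumerate}
  \item \(\rho = (1, \ldots, 1)\) and \(\mu = (2^{(k)}, 3^{(l)})\), where \(k, l \ge 0\);
  \item \(\rho = (1, \ldots, 1, 2^{(k)})\) and \(\mu = (3^{(l)}, 4^{(k)})\), where \(k > 0\), \(l \ge 0\);
  \item \(\rho = (1, \ldots, 1, 2^{(k + l)}, 3^{(l)})\) and \(\mu = (4^{(k)}, 6^{(l)})\), where \(k \ge 0\), \(l > 0\).
  \end{enumerate}
  All these cases occur. For each \(r > 0\) they account for exactly \(2r + 1\) elements of \(\Ser_r\).
\end{theorem}

The same argument gives a bound which is valid for every \(r\).

\begin{notation}\label{notation:psi}
  Let \(\varphi\) be the Euler function, and \(\mob\) be the M\"obius function. For \(h \ge 2\) put
  \[
    \psi(h) = \varphi(h) - \vert \{n > 2 \mid n \text{ divides } h, \; \mob(h/n) = 1\} \vert.
  \]
  Let \(R(r)\) be the coefficient of \(t^r\) in \((1 - t)^{-1} \prod_{h \ge 2} (1 - t^{\psi(h)})^{-1}\).
\end{notation}

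\begin{theorem}[Corollary~\ref{corollary:explicit}]\label{theorem:explicit}
  For any \(r > 0\) we have \(\vert \Ser_1 \vert + \cdots + \vert \Ser_r \vert < R(r) \le \exp(10 \sqrt{r})\).
\end{theorem}

\begin{remark}
  For \(r = 1, 2, 3, 4\) we have \(R(r) = 5, 15, 39, 91\), while the left-hand side equals \(3, 10, 25, 56\) according to~\cite[Appendix~B]{Ovc23}. The bound of Theorem~\ref{theorem:ovcharenko} for \(\vert \Ser^{\gamma}_4 \vert\) exceeds \(10^{21}\).
\end{remark}

Let us indicate which ideas come from earlier work. Smoothness forces the weights and degrees to form a \emph{regular pair} in the sense of Pizzato, Sano, and Tasin~\cite{PST17}. Equivalently, the numerator of the Hilbert series is a product of cyclotomic polynomials. This form of the condition was used by Przyjalkowski~\cite[Lemma~3.1]{Prz26} to prove non-vanishing theorems. Products of cyclotomic polynomials were counted by Boyd and Montgomery~\cite{BM90}, and \(\sqrt{105 \zeta(3)} / \pi\) is their constant. These two results combine to give an upper bound of the right order for \(\log \vert \Theta_n \vert\), but by Theorem~\ref{theorem:main}(3) its constant is not the true one.

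The true constant comes from finer conditions, one for each additive semigroup of integers. They originate in the quasi-smoothness criteria of~\cite{IF00,PST17}, appear as the condition \((Q_1^+)\) in~\cite{Ovc23}, and were used in~\cite{GLY26} to describe the monoid of Hilbert series introduced by Billey and Swanson~\cite{BS23}. To count their solutions we separate the small prime factors of an integer from the large ones, as in the enumeration of primitive sets (see~\cite{Ang18,LPP18,McN21}). The difficulty is that our conditions involve addition and can be destroyed by deleting a single degree, so this separation gives only a lower bound. For the matching upper bound we cut the integers into almost disjoint semigroups \(g \N\), adapting a construction of Schinzel and Szekeres~\cite{SS59}, and we give each of these semigroups its own copy of the weights and degrees which it shares with the others.

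\begin{structure}
  In Section~\ref{section:preliminaries} we encode a weighted complete intersection by a function on the positive integers. In Section~\ref{section:s2} we prove Theorems~\ref{theorem:s2} and~\ref{theorem:explicit}. In Section~\ref{section:growth} we prove Theorem~\ref{theorem:main}:
  \begin{itemize}
  \item in Subsection~\ref{subsection:lower} we define \(C\) and construct many series and semi-series;
  \item in Subsection~\ref{subsection:upper} we prove the matching upper bound;
  \item in Subsection~\ref{subsection:constant} we estimate \(C\).
  \end{itemize}
  Appendix~\ref{section:arithmetic} contains the statements from number theory which are used along the way. It does not depend on the rest of the paper.
\end{structure}

\begin{conventions}
  The ground field is algebraically closed of characteristic zero. We write \(\N = \Z_{> 0}\), and \(a^{(k)}\) for \(k\) copies of \(a\). The letter \(p\) denotes a prime, and \(\omega(h)\) is the number of distinct prime factors of \(h\). An integer is \emph{\(P\)-friable} if all its prime factors are at most \(P\), and \emph{\(P\)-rough} if they all exceed \(P\). For \(G \subset \N\) we denote by \(\tau_G(h)\) the number of divisors of \(h\) lying in \(G\). We put \(f(x) = -\log(1 - \exp(-x))\), so that \(f\) decreases, and \(\int_0^{\infty} f(x) \, dx = \pi^2/6\).
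\end{conventions}

\section{Preliminaries}\label{section:preliminaries}

\subsection{Weighted complete intersections}

We use the following standard facts.

\begin{proposition}[{see~\cite[Subsection~2.1]{Ovc23} and references therein}]\label{proposition:standard}
  Let \(X\) be a weighted complete intersection of multidegree \((d_1, \ldots, d_c)\) in a well-formed weighted projective space \(\PP = \PP(a_0, \ldots, a_N)\).
  \begin{enumerate}
  \item \(\Sing(\PP)\) is the union of the strata \(\Lambda_I = \{x_i = 0 \mid i \notin I\}\) with \(\gcd(a_i \mid i \in I) > 1\).
  \item \(X\) is smooth and well-formed if and only if it is quasi-smooth and disjoint from \(\Sing(\PP)\).
  \item If \(X\) is smooth and well-formed, and \(\dim(X) \ge 2\), then \(\omega_X \simeq \mathcal{O}_X(\sum d_j - \sum a_i)\). If it is also Fano, then \(i_X = \sum a_i - \sum d_j\).
  \end{enumerate}
\end{proposition}

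\begin{corollary}\label{corollary:bertini}
  Assume that at least two weights equal 1, no weight equals a degree, \(N - c \ge 2\), and \(\sum a_i > \sum d_j\). Let \(X \subset \PP\) be defined by general forms of degrees \(d_1, \ldots, d_c\). If \(X\) is disjoint from \(\Sing(\PP)\) and from the base loci of all \(\vert \mathcal{O}_{\PP}(d_j) \vert\), then \(X\) is a smooth well-formed Fano weighted complete intersection, and its family lies in \(\Theta\).
\end{corollary}

\begin{proof}
  The space \(\PP\) is well-formed. By Bertini's theorem the affine scheme defined by the forms is smooth of codimension \(c\) outside the origin. Hence the forms are a regular sequence and generate a radical ideal, and \(X\) is a quasi-smooth weighted complete intersection. It remains to apply Proposition~\ref{proposition:standard}.
\end{proof}

\subsection{Multiplicity functions}

\begin{notation}
  Let \(\cE\) be the group of finitely supported functions \(e \colon \N \to \Z\), and \(\delta_n \in \cE\) be the indicator function of \(\{n\}\). For \(k \in \N\) let \(k_*\) be the endomorphism of \(\cE\) with \(k_* \delta_n = \delta_{kn}\). For \(e \in \cE\) and \(S \subset \N\) we put \(e^{\pm} = \max(\pm e, 0)\), and
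  \begin{gather*}
    e(S) = \sum_{n \in S} e(n), \quad m_e(h) = e(h \N), \quad \Vert e \Vert = \sum_n n e(n), \\
    \coind(e) = \sum_n (n - 1) e(n), \quad \var(e) = \coind(e) - \sum_{n \ge 2} e^+(n), \quad s_2(e) = \sum_{n > 2} e^+(n).
  \end{gather*}
\end{notation}

M\"obius inversion and the identity \(n = \sum_{h \mid n} \varphi(h)\) give
\begin{equation}\label{equation:inversion}
  e(n) = \sum_{k \ge 1} \mob(k) m_e(kn),
\end{equation}
\begin{equation}\label{equation:norm}
  \Vert e \Vert = \sum_{h \ge 1} \varphi(h) m_e(h), \qquad
  \coind(e) = \sum_{h \ge 2} \varphi(h) m_e(h).
\end{equation}
In particular, \(e \mapsto (m_e(h))_{h \ge 2}\) is a bijection from \(\{e \in \cE \mid e(1) = 0\}\) to the set of finitely supported integer sequences.

\begin{definition}
  By a \emph{semigroup} we mean a subset of \(\N\) which is closed under addition. We refer to \(e \in \cE\) as
  \begin{itemize}
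  \item \emph{admissible} if \(e(S) \ge 0\) for any semigroup \(S\);
  \item \emph{weakly admissible} if \(e(1) = 0\), and \(e(S) \ge 0\) for any semigroup \(S\) with \(\gcd(S) > 1\).
  \end{itemize}
\end{definition}

\begin{example}\label{example:admissible}
  The functions \(\delta_n\) and \(\delta_{kn} - \delta_n\) are admissible. Admissible functions are closed under addition and under all \(k_*\). By~\eqref{equation:norm} they satisfy \(0 \le \coind(e) \le \Vert e \Vert\). If \(e\) is weakly admissible, and \(g > 1\), then the function \(n \mapsto e(gn)\) is admissible.
\end{example}

\begin{definition}
  The \emph{multiplicity function} \(e_X \in \cE\) of a weighted complete intersection \(X \in \cF^{\rho}_{\mu}\) is given by \(e_X(1) = 0\), and \(e_X(n) = \vert \{j \mid d_j = n\} \vert - \vert \{i \mid a_i = n\} \vert\) for \(n \ge 2\).
\end{definition}

The next two lemmas are versions of the criteria from~\cite{PST17,Ovc23,GLY26}.

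\begin{lemma}\label{lemma:necessary}
  Let \(X\) be a smooth well-formed member of a family \(\cF \in \Theta\) of dimension at least 2. Then \(e_X\) is weakly admissible, and the invariants \(\coind\), \(\var\), \(s_2\) of \(X\) and of \(e_X\) coincide. The family \(\cF\) is determined by \(e_X\) together with either \(i_X\) or \(\dim(X)\).
\end{lemma}

\begin{proof}
  No weight equals a degree. In particular, no degree equals 1, since a non-zero form of degree 1 requires a weight equal to 1. Thus \(e_X^+\) lists the degrees, and \(e_X^-\) lists the weights greater than 1. By Proposition~\ref{proposition:standard} we have \(\coind(X) = \sum (d_j - 1) - \sum (a_i - 1)\), and either of \(i_X\) and \(\dim(X)\) determines the number of remaining weights.

  Let \(S\) be a semigroup with \(\gcd(S) > 1\), and put \(I = \{i \mid a_i \in S\}\). We may assume that \(I \neq \varnothing\). The stratum \(\Lambda_I\) has dimension \(\vert I \vert - 1\) and does not meet \(X\), so at least \(\vert I \vert\) equations of \(X\) do not vanish identically on it. Their degrees lie in \(S\), hence \(e_X(S) \ge 0\).
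\end{proof}

\begin{lemma}\label{lemma:sufficient}
  Let \(e\) be an admissible function with \(e(1) = 0\), and let \(\iota \in \N\) be such that \(n = \coind(e) + \iota - 1 \ge 2\). Then some family in \(\Theta\) has a smooth well-formed member \(X\) of dimension \(n\) and index \(\iota\) such that \(e_X = e\), and \(\vert \mathcal{O}_X(1) \vert\) is base-point free.
\end{lemma}

\begin{proof}
  Take the degrees listed by \(e^+\), the weights listed by \(e^-\), and \(\Vert e \Vert + \iota \ge 3\) weights equal to 1. Then \(\sum a_i - \sum d_j = \iota\), and \(N - c = n\). Let \(X\) be defined by general forms of these degrees.

  Let \(I\) be a non-empty set of indices with \(a_i > 1\), and \(S\) be the semigroup generated by \(\{a_i \mid i \in I\}\). Since \(e(S) \ge 0\), at least \(\vert I \vert\) degrees lie in \(S\). Each of them is the degree of a monomial which vanishes nowhere on the open torus of \(\Lambda_I\). This torus has dimension \(\vert I \vert - 1\), so general forms of these degrees have no common zero on it. Consequently, at every point of \(X\) some coordinate of weight 1 is non-zero. It follows that \(X\) is disjoint from \(\Sing(\PP)\) and from the base locus of \(\vert \mathcal{O}_{\PP}(d) \vert\) for every \(d \ge 1\). Now Corollary~\ref{corollary:bertini} applies.
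\end{proof}

\section{Bounds on the quadratic irregularity}\label{section:s2}

\subsection{The sharp bound}

Put \(\lambda(n) = \min(n - 1, 2)\). For \(h \ge 2\) let \(w(h)\) be the sum of \(\lambda(n)\) over all divisors \(n\) of \(h\) with \(\mob(h/n) = 1\).

\begin{lemma}\label{lemma:w}
  We have \(w(h) \le \varphi(h)\) for all \(h \ge 2\), with equality only for \(h \in \{2, 3, 4, 6\}\). Moreover, \(\varphi(h)/2 \le \psi(h) \le \varphi(h)\), and \(\psi(h) \sim \varphi(h)\) as \(h \to \infty\).
\end{lemma}

\begin{proof}
  There are \(2^{\omega(h) - 1}\) divisors \(n\) with \(\mob(h/n) = 1\), so \(w(h) \le 2^{\omega(h)}\). The multiplicative function \(\varphi(h) / 2^{\omega(h)}\) equals \(1/2\) at 2, equals 1 at 3 and 4, equals 2 at 5 and 8, and is at least 3 at all other prime powers. Hence it exceeds 1 unless \(h = 2, 3, 4, 6, 10, 12, 30\). For these numbers \(w(h) = 1, 2, 2, 2, 2, 3, 7\), and \(\varphi(h) = 1, 2, 2, 2, 4, 4, 8\), respectively.

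  The remaining assertions hold because \(0 \le 2 (\varphi(h) - \psi(h)) \le w(h)\), and \(\varphi(h) / 2^{\omega(h)} \to \infty\).
\end{proof}

\begin{proposition}\label{proposition:s2}
  Let \(X\) be as in Theorem~\ref{theorem:s2}. Then \(s_2(X) \le \var(X)\), and the equality holds precisely in the three cases listed there.
\end{proposition}

\begin{proof}
  Put \(e = e_X\) and \(m = m_e\). By Lemma~\ref{lemma:necessary} we have \(m(h) \ge 0\) for \(h \ge 2\). Discarding the negative terms in~\eqref{equation:inversion}, we obtain
  \begin{equation}\label{equation:positive-part}
    e^+(n) \le \sum_{k \colon \mob(k) = 1} m(kn), \quad n \ge 2.
  \end{equation}
  Thus \(c + s_2(X) = \sum_n \lambda(n) e^+(n) \le \sum_{h \ge 2} w(h) m(h)\). Now~\eqref{equation:norm} and Lemma~\ref{lemma:w} give
  \[
    \var(X) - s_2(X) \ge \sum_{h \ge 2} (\varphi(h) - w(h)) m(h) \ge 0.
  \]

  Suppose that \(s_2(X) = \var(X)\). Then \(m(h) = 0\) for all \(h \ge 2\) outside \(\{2, 3, 4, 6\}\). Put \(k = m(4)\) and \(l = m(6)\). By~\eqref{equation:inversion} the function \(e\) is supported on \(\{2, 3, 4, 6\}\), and
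  \[
    e(2) = m(2) - k - l, \quad e(3) = m(3) - l, \quad e(4) = k, \quad e(6) = l.
  \]
  In particular, \(e^-(2) \le k + l\), and \(e^-(3) \le l\). On the other hand,
  \[
    \var(X) - s_2(X) = \sum_{d_j > 2} (d_j - 3) - \sum_i (a_i - 1) = k + 3l - e^-(2) - 2 e^-(3).
  \]
  Hence \(e^-(2) = k + l\), and \(e^-(3) = l\). As no weight equals a degree, we arrive at the three listed cases. The last formula also shows that the equality holds in each of them.
\end{proof}

\begin{lemma}\label{lemma:extremal-exist}
  Each case of Theorem~\ref{theorem:s2} occurs for all the listed \(k, l\), and for any index for which the dimension is at least 2. There are \(2r + 1\) generating families of variance \(r > 0\) among them.
\end{lemma}

\begin{proof}
  In the first two cases we apply Lemma~\ref{lemma:sufficient} to \(k \delta_2 + l \delta_3\) and to \(k (\delta_4 - \delta_2) + l \delta_3\). In the third case, for index \(\iota\), we take \(2k + l + \iota\) weights equal to 1. The singular locus of \(\PP\) and the base loci of \(\vert \mathcal{O}_{\PP}(4) \vert\) and \(\vert \mathcal{O}_{\PP}(6) \vert\) lie in the union of the strata \(\PP(2^{(k + l)}) \simeq \PP^{k + l - 1}\) and \(\PP(3^{(l)}) \simeq \PP^{l - 1}\). The equations restrict to \(k + l\) general forms on the former, and the sextics restrict to \(l\) general quadrics on the latter. Hence \(X\) misses both strata, and Corollary~\ref{corollary:bertini} applies.

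  The three cases contain \(1\), \(r\), and \(r\) generating families of variance \(r\), respectively, all of dimension \(2r\).
\end{proof}

\subsection{An explicit bound on the number of series and semi-series}

\begin{notation}
  For real \(r > 0\) let \(\cR(r)\) be the set of all \(e \in \cE\) such that
  \[
    e(1) = 0, \qquad m_e(h) \ge 0 \text{ for all } h \ge 2, \qquad \sum_{h \ge 2} \psi(h) m_e(h) \le r.
  \]
  Let \(\cW(r) \subset \cR(r)\) be the subset of weakly admissible functions.
\end{notation}

For integer \(r\) we have \(\vert \cR(r) \vert = R(r)\). By Lemma~\ref{lemma:w} any \(e \in \cR(r)\) satisfies
\begin{equation}\label{equation:budget}
  \sum_{h \ge 2} \varphi(h) m_e(h) \le 2r.
\end{equation}

\begin{lemma}\label{lemma:embedding}
  We have \(\vert \Ser_1 \vert + \cdots + \vert \Ser_r \vert < \vert \cW(r) \vert\) for \(r \ge 1\), and \(\vert \Theta_n \vert \le \vert \cW(n) \vert\) for \(n \ge 2\).
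\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma:necessary} a generating family of positive variance is determined by its multiplicity function \(e \neq 0\), which is weakly admissible. It has \(e^+(2) = 0\). Summing~\eqref{equation:positive-part} over \(n > 2\) and using~\eqref{equation:norm}, we obtain \(\sum_{h \ge 2} \psi(h) m_e(h) \le \var(e)\). This proves the first estimate. Similarly, a family in \(\Theta_n\) is determined by its function \(e\), and \(\sum_{h \ge 2} \psi(h) m_e(h) \le \coind(e) \le n\).
\end{proof}

\begin{corollary}\label{corollary:explicit}
  For any \(r > 0\) we have \(\vert \Ser_1 \vert + \cdots + \vert \Ser_r \vert < R(r) \le \exp(10 \sqrt{r})\).
\end{corollary}

\begin{proof}
  The first inequality follows from Lemma~\ref{lemma:embedding}. By Lemmas~\ref{lemma:w} and~\ref{lemma:totient} the \(k\)-th smallest value of \(\psi\), counted with multiplicity, is at least \(k/14\). Hence for any \(x > 0\)
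  \[
    \log R(r) \le xr + \sum_{h \ge 2} f(x \psi(h)) \le xr + \sum_{k \ge 1} f(xk/14) \le xr + \frac{7 \pi^2}{3x}.
  \]
  It remains to take \(x = 5 / \sqrt{r}\).
\end{proof}

\section{The growth of the number of series and semi-series}\label{section:growth}

\subsection{The constant and the lower bound}\label{subsection:lower}

\begin{definition}\label{definition:C}
  For an integer \(P \ge 3\) let \(\cA_P\) be the set of admissible functions supported on \(P\)-friable numbers. Put
  \[
    Z_P(x) = \sum_{e \in \cA_P} \exp(-x \Vert e \Vert), \qquad
    \kappa_P = \prod_{p \le P} \left( 1 - \frac{1}{p} \right) \int_0^{\infty} \log Z_P(x) \, dx.
  \]
  We define \(C_P = 2 \sqrt{\kappa_P}\) and \(C = \lim_{P \to \infty} C_P\).
\end{definition}

The limit exists by the following lemma.

\begin{lemma}\label{lemma:kappa}
  The sequence \(\kappa_P\) is positive, bounded, and non-decreasing.
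\end{lemma}

\begin{proof}
  It is positive because \(0, \delta_1 \in \cA_P\). A function \(e \in \cA_P\) is determined by the numbers \(m_e(h) \ge 0\), which vanish unless \(h\) is \(P\)-friable. By~\eqref{equation:norm} we have \(\log Z_P(x) \le \sum f(x \varphi(h))\), where the sum is over \(P\)-friable \(h\). Integrating, we obtain
  \[
    \kappa_P \le \frac{\pi^2}{6} \prod_{p \le P} \left( 1 + \frac{1}{p(p - 1)} \right),
  \]
  which is bounded. Let \(P' > P\), and let \(q\) run over the \(P\)-rough \(P'\)-friable numbers. The finite sums \(\sum q_* e_q\) with \(e_q \in \cA_P\) are distinct elements of \(\cA_{P'}\). Hence \(\log Z_{P'}(x) \ge \sum_q \log Z_P(qx)\). Since \(\sum_q 1/q = \prod_{P < p \le P'} (1 - 1/p)^{-1}\), integration gives \(\kappa_{P'} \ge \kappa_P\).
\end{proof}

\begin{notation}
  Let \(\cB_P\) be the set of finite sums \(\sum q_* e_q\), where \(q\) runs over the \(P\)-rough numbers greater than 1, and \(e_q \in \cA_P\). Put \(\cB_P(r) = \{e \in \cB_P \mid \Vert e \Vert \le r\}\).
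\end{notation}

The set \(\cB_P\) is closed under addition. Its elements are admissible and vanish on all \(P\)-friable numbers.

\begin{lemma}\label{lemma:B-count}
  For any fixed \(P\) we have \(\log \vert \cB_P(r) \vert \sim C_P \sqrt{r}\) as \(r \to \infty\).
\end{lemma}

\begin{proof}
  The summands \(q_* e_q\) have disjoint supports and can be recovered from their sum. Therefore
  \[
    \log \sum_{e \in \cB_P} \exp(-x \Vert e \Vert) = \sum_q \log Z_P(qx).
  \]
  The numbers \(q\) form a finite union of arithmetic progressions of total density \(\prod_{p \le P} (1 - 1/p)\). The function \(\log Z_P\) is non-negative, decreasing, and integrable. Comparing the sum over each progression with the integral, we see that the right-hand side is asymptotic to \(\kappa_P / x\) as \(x \to 0\). Now we apply Theorem~\ref{theorem:tauberian}.
\end{proof}

\begin{proposition}\label{proposition:lower}
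  For any \(P \ge 3\), \(r \ge 3\), and \(n \ge 2\) we have
  \[
    \vert \Ser^{\beta}_r \vert \ge \vert \cB_P(r - 3) \vert, \qquad
    \vert \Ser^{\gamma}_r \vert \ge \vert \cB_P(r - 3) \vert, \qquad
    \vert \Theta_n \vert \ge \vert \cB_P(n) \vert.
  \]
\end{proposition}

\begin{proof}
  Let \(e \in \cB_P(r - 3)\). Then \(\var(e) \le \Vert e \Vert \le r - 3\), and \(e\) vanishes at \(1, 2, 3, 4, 8\). The functions
  \[
    e + (\delta_8 - \delta_4) + (r - 3 - \var(e)) \delta_3, \qquad
    e + (\delta_4 - \delta_2) + (r - 1 - \var(e)) \delta_3
  \]
  are admissible, have coindex at least 2, and each of them determines \(e\). Both have variance \(r\), since variance is additive on functions with disjoint supports. Lemma~\ref{lemma:sufficient} with \(\iota = 1\) turns them into generating families. The first family has a strictly amenable member and a weight equal to 4, so it generates an element of \(\Ser^{\beta}_r\). The second one has a weight equal to 2, so it generates an element of \(\Ser^{\gamma}_r\).

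  For the last estimate we apply Lemma~\ref{lemma:sufficient} to \(e \in \cB_P(n)\) and \(\iota = n + 1 - \coind(e) \ge 1\).
\end{proof}

\subsection{The upper bound}\label{subsection:upper}

We are going to show that a function in \(\cW(r)\) can be recovered from a function in \(\cB_P\) of norm not much greater than \(r\) and a small amount of extra data. The point is that \(P\) depends on the required accuracy, but not on \(r\).

\begin{proposition}\label{proposition:upper}
  For any \(\eps \in (0, 1)\) there exists \(P(\eps)\) such that
  \[
    \limsup_{r \to \infty} \frac{\log \vert \cW(r) \vert}{\sqrt{r}} \le (1 + 2 \eps) C_{P(\eps)} + 64 \eps^{1/3}.
  \]
\end{proposition}

\begin{proof}
  Let \(D = D(\eps)\) be given by Proposition~\ref{proposition:tiling}, and put \(s = \lceil D / \eps \rceil\). Put \(K_1 = 1/\eps\). For \(k = 1, \ldots, s\) let \(T_k\) be the number which that proposition assigns to \(K_k\), and put \(K_{k + 1} = T_k^8\). All these numbers depend only on \(\eps\). Let \(r\) be sufficiently large in terms of \(\eps\), and put \(L = \sqrt{r}\). For each \(k\) we fix a set \(G_k\) provided by Proposition~\ref{proposition:tiling} for \(K_k\), \(T_k\), and \(L\).

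  Let \(e \in \cW(r)\), and put \(m = m_e\).

  \emph{Step 1: choosing a scale.} The intervals \((K_k L, K_{k + 1} L]\) are disjoint. By~\eqref{equation:budget} we can choose \(k \le s\) such that
  \begin{equation}\label{equation:pigeonhole}
    \sum_{K_k L < h \le K_{k + 1} L} \varphi(h) m(h) \le \frac{2r}{s} \le \frac{2 \eps r}{D}.
  \end{equation}
  We write \(K\), \(T\), \(G\) for \(K_k\), \(T_k\), \(G_k\), and put \(P = T^9\). Below (i)--(iv) refer to Proposition~\ref{proposition:tiling}.

  \emph{Step 2: avoiding very large weights and degrees.} Let \(H\) be the set of \(g \in G\) such that \(m(h) = 0\) for all multiples \(h > T^8 L\) of \(g\). By (iii) and~\eqref{equation:budget} we have
  \[
    \vert G \setminus H \vert \le \sum_{h > T^8 L} \tau_G(h) m(h) \le \frac{2 \eps^2 L}{T}.
  \]
  By (i) each \(g \in G\) has at most \(T / \eps\) multiples up to \(L / \eps\). Together with (iv) this shows that the set
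  \[
    U = \{h \ge 2 \mid \tau_H(h) = 0\}
  \]
  has at most \(3 \eps L\) elements up to \(L / \eps\).

  \emph{Step 3: constructing an element of \(\cB_P\).} For \(g \in H\) put \(e_g(n) = e(gn)\), and define
  \[
    e' = \sum_{g \in H} g_* e_g, \quad \text{so that} \quad e'(n) = \tau_H(n) e(n).
  \]
  The function \(e_g\) is admissible by Example~\ref{example:admissible}. By~\eqref{equation:inversion} and the definition of \(H\) we have \(e(gn) = 0\) for \(gn > T^8 L\). Since \(g \ge L/T\), the function \(e_g\) is supported on \([1, P]\). Write \(g = qv\), where \(q\) is \(P\)-rough, and \(v\) is \(P\)-friable. Then \(v_* e_g \in \cA_P\), and \(q > 1\) by (i). Hence \(g_* e_g \in \cB_P\), and so \(e' \in \cB_P\).

  Let us estimate the norm of \(e'\). We have \(m_{e_g}(n) = m(gn)\), and (i) implies that
  \[
    g \varphi(n) \le (1 + \eps) \varphi(g) \varphi(n) \le (1 + \eps) \varphi(gn).
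  \]
  Applying~\eqref{equation:norm} to each \(e_g\), we obtain
  \[
    \Vert e' \Vert = \sum_{g \in H} \sum_{n \ge 1} g \varphi(n) m(gn) \le (1 + \eps) \sum_{L/T \le h \le T^8 L} \tau_H(h) \varphi(h) m(h).
  \]
  For \(L/T \le h \le KL\) we have \(\tau_H(h) \le 1\) by (ii), and \(\varphi(h) \le (1 + \eps) \psi(h)\) by Lemma~\ref{lemma:w}, as \(r\) is large. These terms contribute at most \((1 + \eps) r\) to the last sum. By (ii) and~\eqref{equation:pigeonhole} the other terms contribute at most \(2 \eps r\). Thus
  \[
    \Vert e' \Vert \le (1 + \eps)(1 + 3 \eps) r \le (1 + 2 \eps)^2 r.
  \]

  \emph{Step 4: recovering \(e\).} We claim that \(e\) is determined by the number \(k\), the restriction of \(m\) to \((T^8 L, \infty)\), the restriction of \(m\) to \(U\), and the function \(e'\). Indeed, the first two items determine \(H\) and \(U\). If \(h \ge 2\) is not in \(U\), then \(\tau_H(n) > 0\) for all multiples \(n\) of \(h\), so that \(m(h) = \sum_{n \in h \N} e'(n) / \tau_H(n)\). Hence we know \(m(h)\) for all \(h \ge 2\), and therefore we know \(e\).

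  By Lemma~\ref{lemma:sparse} and~\eqref{equation:budget} each of the two restrictions can be chosen in at most \(\exp(32 \eps^{1/3} L)\) ways, once the preceding items are fixed. Consequently,
  \[
    \vert \cW(r) \vert \le \exp(64 \eps^{1/3} \sqrt{r}) \sum_{k = 1}^s \vert \cB_{T_k^9}((1 + 2 \eps)^2 r) \vert.
  \]
  By Lemmas~\ref{lemma:kappa} and~\ref{lemma:B-count} the statement holds with \(P(\eps) = T_s^9\).
\end{proof}

\begin{corollary}\label{corollary:main}
  The logarithm of each of the numbers \(\vert \Ser^{\beta}_r \vert\), \(\vert \Ser^{\gamma}_r \vert\), \(\vert \Ser_r \vert\), \(\vert \Theta_r \vert\), \(\vert \cW(r) \vert\) is asymptotic to \(C \sqrt{r}\).
\end{corollary}

\begin{proof}
  By Proposition~\ref{proposition:lower} and Lemma~\ref{lemma:embedding} these numbers lie between \(\vert \cB_P(r - 3) \vert\) and \(\vert \cW(r) \vert\) for every \(P\). We apply Lemma~\ref{lemma:B-count} and Proposition~\ref{proposition:upper}, and then let \(P \to \infty\) and \(\eps \to 0\).
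\end{proof}

\begin{remark}\label{remark:effective}
  It follows that \(C_{P(\eps)} \le C \le (1 + 2 \eps) C_{P(\eps)} + 64 \eps^{1/3}\). The constants in Proposition~\ref{proposition:tiling} are effective, so \(P(\eps)\) can be computed from \(\eps\). It is far too large for numerical use.
\end{remark}

\subsection{Bounds on the constant}\label{subsection:constant}

\begin{lemma}\label{lemma:C-lower}
  The following estimate holds: \(C \ge C_7 \ge \pi \sqrt{2087/1890}\).
\end{lemma}

\begin{proof}
  Throughout the proof \(n\) runs over the 7-friable numbers. Consider the directed graph whose vertices are these numbers and 0, and whose edges are
  \begin{itemize}
  \item \([n \to 2n]\) and \([n \to 3n]\) for all \(n\);
  \item \([0 \to 1]\), \([5^a 7^b \to 5^{a + 1} 7^b]\), and \([7^b \to 7^{b + 1}]\) for all \(a, b \ge 0\).
  \end{itemize}
  The edges of the first kind form disjoint square grids, one for each number \(5^a 7^b\). The edges of the second kind join these grids and the vertex 0 into a tree. Hence the cycle group of the graph is generated by the squares
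  \[
    Q_n = [n \to 2n] + [2n \to 6n] - [n \to 3n] - [3n \to 6n].
  \]

  Put \(\partial [u \to v] = \delta_v - \delta_u\), where \(\delta_0 = 0\). By a \emph{flow} we mean a finite combination \(F\) of edges with non-negative integer coefficients. Then \(\partial F \in \cA_7\) by Example~\ref{example:admissible}. We call \(F\) \emph{reduced} if for every \(n\) it omits at least one of the edges \([n \to 2n]\) and \([2n \to 6n]\).

  We claim that \(\partial\) is injective on reduced flows. Otherwise there are reduced flows with \(F - F' = \sum b_n Q_n \neq 0\), and we may assume that \(\max b_n > 0\). Among the numbers \(n\) with maximal \(b_n\) choose one for which the exponent of 2 minus the exponent of 3 is maximal. The coefficients of \([n \to 2n]\) and \([2n \to 6n]\) in \(F - F'\) are \(b_n - b_{n/3}\) and \(b_n - b_{2n}\), where \(b_{n/3} = 0\) if \(3 \nmid n\). Both are positive, so \(F\) is not reduced, which is a contradiction.

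  The pairs \(\{[n \to 2n], [2n \to 6n]\}\) are disjoint, and the images of these two edges have norms \(n\) and \(4n\). Summing \(\exp(-x \Vert \partial F \Vert)\) over the reduced flows, we obtain
  \[
    \log Z_7(x) \ge \sum_{[u \to v]} f((v - u) x) - \sum_n f(5nx).
  \]
  Since \(\sum_n 1/n = 35/8\), integration gives
  \[
    \kappa_7 \ge \frac{\pi^2}{6} \cdot \frac{8}{35} \left( \frac{35}{8} \left( 1 + \frac{1}{2} - \frac{1}{5} \right) + 1 + \frac{35}{96} + \frac{7}{36} \right) = \frac{\pi^2}{6} \cdot \frac{2087}{1260}. \qedhere
  \]
\end{proof}

\begin{lemma}\label{lemma:C-upper}
  Put \(C_* = \sqrt{105 \zeta(3)} / \pi\). Then \(\log \vert \cR(r) \vert \sim C_* \sqrt{r}\), and \(C < C_*\).
\end{lemma}

\begin{proof}
  Put \(A = \zeta(2) \zeta(3) / \zeta(6)\). By Theorem~\ref{theorem:totient} and Lemma~\ref{lemma:w} the \(k\)-th smallest value of \(\psi\) is asymptotic to \(k/A\). Hence \(\sum_{h \ge 2} f(x \psi(h)) \sim A \pi^2 / (6x) = C_*^2 / (4x)\) as \(x \to 0\), and Theorem~\ref{theorem:tauberian} gives the first assertion (cf.~\cite{BM90}).

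  Put \(L = \sqrt{r}\), and let \(K\) be a constant to be chosen. Let \(G\) be the set of integers \(g \in (KL, 2KL]\) which are coprime to 6 and satisfy \(\sigma(g) \le 100\) (see Notation~\ref{notation:sigma}). Since \(\sum_{n \le Y} \sigma(n) \le \zeta(3/2) Y < 3Y\), we have \(\vert G \vert \ge KL/4\) for large \(r\).

  Given \(e \in \cW(r)\), we call \(g \in G\) \emph{free} if \(m_e\) vanishes on \(g \N\). By Lemma~\ref{lemma:divisors} and~\eqref{equation:budget} the number of other elements of \(G\) is at most \(\sum_{h \ge 2} \tau_G(h) m_e(h) = O(L/K)\), with an absolute implied constant. We fix \(K\) so large that for large \(r\) every \(e \in \cW(r)\) has at least \(L\) free elements.

  Let \(\theta \in (0, 1)\), and let \(J\) be a set of \(\lfloor \theta L \rfloor\) free elements. There are at least \(\theta^{-\lfloor \theta L \rfloor}\) such sets. Define a function \(e_J\) with \(e_J(1) = 0\) by increasing \(m_e(6g)\) by one for each \(g \in J\), and keeping all other \(m_e(h)\) with \(h \ge 2\). As \(\psi(6g) \le 2g \le 4KL\), we have \(e_J \in \cR((1 + 4 K \theta) r)\).

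  For \(g \in G\) consider the semigroup \(S_g = \{2g, 3g, 4g, \ldots\}\). By~\eqref{equation:inversion} we have
  \[
    e(S_g) = m_e(g) - e(g) = -\sum_{k \ge 2} \mob(k) m_e(kg),
  \]
  and the same holds for \(e_J\). If \(kg = 6g'\) with \(g, g' \in G\), then \(g\) divides \(g'\), so \(g = g'\), and \(k = 6\). Therefore \(e_J(S_g) = -1\) for \(g \in J\), and \(e_J(S_g) = e(S_g) \ge 0\) for \(g \in G \setminus J\). Thus \(e_J\) determines \(J\), and then also \(e\). We conclude that
  \[
    \theta^{-\lfloor \theta L \rfloor} \vert \cW(r) \vert \le \vert \cR((1 + 4 K \theta) r) \vert.
  \]
  By Corollary~\ref{corollary:main} this gives \(C + \theta \log(1/\theta) \le C_* (1 + 2 K \theta)\). Taking \(\theta\) small, we obtain \(C < C_*\).
\end{proof}

\appendix

\section{Statements from number theory}\label{section:arithmetic}

\subsection{Partitions into values of the Euler function}

We quote two classical results.

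\begin{theorem}[{\cite{HR17}}]\label{theorem:tauberian}
  Let \(b_n \ge 0\) and \(\kappa > 0\). If \(\log \sum_{n \ge 0} b_n \exp(-nx) \sim \kappa / x\) as \(x \to 0^+\), then \(\log \sum_{n \le r} b_n \sim 2 \sqrt{\kappa r}\) as \(r \to \infty\).
\end{theorem}

\begin{theorem}[{see~\cite{Bat72}}]\label{theorem:totient}
  As \(x \to \infty\), we have \(\vert \{h \mid \varphi(h) \le x\} \vert \sim \zeta(2) \zeta(3) x / \zeta(6)\).
\end{theorem}

\begin{lemma}\label{lemma:totient}
  For any \(Y > 0\) we have \(\sum_{h > Y} \varphi(h)^{-2} \le 10/Y\), and \(\vert \{h \mid \varphi(h) \le Y\} \vert \le 7Y\).
\end{lemma}

\begin{proof}
  Expanding \((h / \varphi(h))^2 = \prod_{p \mid h} (1 + (2p - 1)/(p - 1)^2)\), we obtain
  \[
    \sum_{h \le Y} \left( \frac{h}{\varphi(h)} \right)^2 \le Y \prod_p \left( 1 + \frac{2p - 1}{p (p - 1)^2} \right) \le 5Y,
  \]
  since the primes \(p \le 7\) contribute less than \(4.15\), and the others contribute at most \(\exp(\sum_{k \ge 5} 1/(2k^2)) < 1.12\). Partial summation gives the first estimate. Consequently, the number of \(h\) with \(\varphi(h) \le Y\) is at most \(3Y + Y^2 \sum_{h > 3Y} \varphi(h)^{-2} \le 7Y\).
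\end{proof}

\begin{lemma}\label{lemma:sparse}
  Let \(\eps, L > 0\), and let \(U \subset \N\) have at most \(3 \eps L\) elements up to \(L / \eps\). Then the number of functions \(m \colon U \to \Z_{\ge 0}\) with \(\sum_{h \in U} \varphi(h) m(h) \le 2L^2\) is at most \(\exp(32 \eps^{1/3} L)\).
\end{lemma}

\begin{proof}
  For any \(x > 0\) the logarithm of this number is at most \(2xL^2 + \sum_{h \in U} f(x \varphi(h))\). Note that \(f(t) \le \log(1 + 1/t) \le t^{-1/2}\), and \(f(t) \le 2 t^{-2}\). We use the first bound for \(h \le L / \eps\), and the second one for \(h > L / \eps\). By Lemma~\ref{lemma:totient} the logarithm is at most
  \[
    2xL^2 + \sum_{k \le 3 \eps L} \left( \frac{7}{xk} \right)^{1/2} + \frac{20 \eps}{x^2 L}.
  \]
  For \(x = \eps^{1/3} / L\) this does not exceed \((2 + 2 \sqrt{21} + 20) \eps^{1/3} L\).
\end{proof}

\subsection{Almost disjoint sets of multiples}

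\begin{notation}\label{notation:sigma}
  We put \(\sigma(n) = \sum_{k \mid n} k^{-1/2}\).
\end{notation}

Clearly, \(\sigma(ab) \le \sigma(a) \sigma(b)\). Since \(1/(p - 1) \le p^{-1/2}\) for \(p \ge 3\), we also have \(n / \varphi(n) \le \sigma(n)\) for odd \(n\), and \(n / \varphi(n) \le 2 \sigma(n)\) for all \(n\).

\begin{lemma}\label{lemma:divisors}
  There exists an absolute constant \(M_1\) with the following property. If all elements of \(G \subset \N\) satisfy \(g \ge Y > 0\) and \(\sigma(g) \le B\), then
  \[
    \tau_G(h) \le M_1 B^2 \left( \frac{Y}{h} \right)^{1/3} \frac{\varphi(h)}{Y} \quad \text{for all } h \ge Y.
  \]
\end{lemma}

\begin{proof}
  Put \(x = h/Y\). We may assume that \(h = gk\) for some \(g \in G\), so that \(k \le x\). By the divisor bound we have \(\sigma(h) \le B \sigma(k) = O(B x^{1/12})\). The number \(\tau_G(h)\) is at most the number of divisors of \(h\) up to \(x\), which is at most \(x^{1/2} \sigma(h)\). Hence
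  \[
    \frac{\tau_G(h)}{\varphi(h)} \le \frac{2 x^{1/2} \sigma(h)^2}{h} = O \left( \frac{B^2 x^{2/3}}{xY} \right). \qedhere
  \]
\end{proof}

The sets constructed below are modelled on those of Schinzel and Szekeres~\cite{SS59}. It is essential for us that \(D\) does not depend on \(K\), and that \(T\) does not depend on \(L\).

\begin{proposition}\label{proposition:tiling}
  For any \(\eps \in (0, 1)\) there exists \(D \ge 1\) with the following property. For any \(K \ge 1/\eps\) there exists an integer \(T \ge K\) such that for every sufficiently large \(L\) some set \(G \subset \N\) satisfies the following conditions:
  \begin{enumerate}
  \item[(i)] any \(g \in G\) has a prime factor greater than \(T^9\), and \(L/T \le g \le (1 + \eps) \varphi(g)\);
  \item[(ii)] \(\tau_G(h) \le 1\) for \(h \le KL\), and \(\tau_G(h) \le D\) for \(h \le T^8 L\);
  \item[(iii)] \(\tau_G(h) \le \eps^2 \varphi(h) / (TL)\) for \(h > T^8 L\);
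  \item[(iv)] \(\tau_G(h) = 0\) for at most \(\eps L\) integers \(h \le L / \eps\).
  \end{enumerate}
\end{proposition}

\begin{proof}
  In this proof prime factors are counted with multiplicity. By Mertens' theorems there is an absolute constant \(M_2 \ge 1\) such that for all \(z \ge 2\) and \(b \ge 1\)
  \begin{equation}\label{equation:mertens}
    \sum_{p \le z} \frac{\log p}{p - 1} \le M_2 \log z, \quad
    \sum_{z < p \le z^b} \frac{1}{p - 1} \le M_2 b, \quad
    \prod_{z < p \le z^b} \left( 1 - \frac{1}{p} \right) \ge \frac{1}{M_2 b}.
  \end{equation}
  Put \(\eta = \eps^2 / 6\). Choose integers \(b \ge 2\) and \(l \ge 1\) with \(M_2 / (b - 1) \le \eta\) and \((1 - 1/(M_2 b))^l \le \eta\). Put
  \[
    u = b^l, \qquad E = 9 M_2 u / \eta, \qquad D = 2^{E + 9u}.
  \]
  These numbers depend only on \(\eps\). Given \(K\), choose an integer
  \[
    y \ge \max(K / \eta, \; 4 (\eps \eta)^{-2}, \; 4 M_1 \eps^{-2}),
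  \]
  and put \(T = y^u\). Let \(G^*\) be the set of integers \(g \in [L/T, KL]\) such that
  \begin{itemize}
  \item all prime factors of \(g\) exceed \(\max(y, KL/g)\);
  \item \(\sigma(g) \le 1 + \eps\);
  \item \(g\) has at most \(E\) prime factors up to \(T^9\).
  \end{itemize}
  Let \(G\) be the set of elements of \(G^*\) which are minimal with respect to divisibility.

  \emph{Condition} (i). Any \(g \in G\) is odd, so \(g / \varphi(g) \le \sigma(g) \le 1 + \eps\). For large \(L\) we have \(g \ge L/T > T^{9E}\), so \(g\) has a prime factor greater than \(T^9\).

  \emph{Condition} (ii). Let \(g \in G^*\) divide \(h \le KL\), and let \(p\) be the least prime factor of \(g\). Then \(h/g < p\), so \(g\) is the product of all prime factors of \(h\) which are at least \(p\). Of any two such divisors of \(h\) one divides the other. By minimality, \(\tau_G(h) \le 1\).

  Now let \(g \in G\) divide \(h \le T^8 L\). Then \(h/g \le T^9 = y^{9u}\). It follows that \(h\) has at most \(E + 9u\) prime factors in \((y, T^9]\). Moreover, \(g\) contains all prime factors of \(h\) greater than \(T^9\), and none up to \(y\). Hence \(\tau_G(h) \le 2^{E + 9u} = D\).

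  \emph{Condition} (iii). We apply Lemma~\ref{lemma:divisors} with \(Y = L/T\) and \(B = 2\). For \(h > T^8 L\) it gives \(\tau_G(h) \le 4 M_1 \varphi(h) / (T^2 L) \le \eps^2 \varphi(h) / (TL)\).

  \emph{Condition} (iv). Put \(Y = L / \eps\), and \(z_i = y^{b^i}\) for \(0 \le i \le l\), so that \(z_0 = y\), and \(z_l = T\). Let \(n_{(i)}\) be the largest \(z_i\)-friable divisor of \(n\). We call \(i \in \{0, \ldots, l - 1\}\) a \emph{gap} of \(n\) if \(n\) has no prime factor in \((z_i, z_{i + 1}]\). Let us discard the following integers \(n \le Y\).
  \begin{enumerate}
  \item[(a)] Those with \(n \le \eta Y\).
  \item[(b)] Those without a gap. They belong to a periodic set, whose density is at most \((1 - 1/(M_2 b))^l \le \eta\) by~\eqref{equation:mertens} and the Chinese remainder theorem.
  \item[(c)] Those for which the largest gap \(i\) satisfies \(n_{(i)} > z_i^{b - 1}\). For a fixed \(i\) the set \(\{n \mid n_{(i)} > z_i^{b - 1}\}\) is periodic with a \(z_i\)-friable period, because its complement is a finite union of sets on which \(n_{(i)}\) is constant. Its density is at most \(M_2 / (b - 1) \le \eta\), since \(\sum_{n \le x} \log n_{(i)} \le M_2 x \log z_i\) for all \(x\) by~\eqref{equation:mertens}. On the other hand, whether \(i\) is the largest gap depends only on divisibility by the primes in \((z_i, T]\). So the two conditions are independent. Summing over \(i\), we see that these integers belong to a periodic set of density at most \(\eta\).
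  \item[(d)] Those with \(\sum_{k \mid n, \, k > y} k^{-1/2} > \eps\). Their number is at most \(\eps^{-1} Y \sum_{k > y} k^{-3/2} \le 2 \eps^{-1} y^{-1/2} Y \le \eta Y\).
  \item[(e)] Those with more than \(E\) prime factors in \((y, T^9]\). By~\eqref{equation:mertens} their number is at most \(9 M_2 u Y / E = \eta Y\).
  \end{enumerate}
  The periods in (b) and (c) do not depend on \(L\). So for large \(L\) we have discarded at most \(6 \eta Y = \eps L\) integers.

  Let \(n \le Y\) be one of the remaining integers, and \(i\) be its largest gap. Put \(g = n / n_{(i)}\). Then \(g \le Y \le KL\), and by (a) and (c) we have
  \[
    g \ge \frac{\eta Y}{z_i^{b - 1}} = \frac{\eta Y z_i}{z_{i + 1}} \ge \frac{KL}{z_{i + 1}} \ge \frac{L}{T}.
  \]
  All prime factors of \(g\) exceed \(z_{i + 1} \ge \max(y, KL/g)\). Now (d) and (e) show that \(g \in G^*\). Hence \(n\) is divisible by an element of \(G\).
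\end{proof}

\end{document}
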